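\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hp}{\mathbb H}
\newcommand{\evec}{\mathbf e}
\newcommand{\uvec}{\mathbf u}
\newcommand{\Exp}{\mathrm{Exp}}

\begin{document}

\title[Busemann functions by exchange of rows]{A short derivation of the joint law of Busemann functions in the exponential corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Burke property, Busemann function, corner growth model, last-passage percolation, queues in series}
\subjclass[2020]{60K35, 60K37}

\begin{abstract}
In the planar corner growth model with exponential weights, the Busemann function of a single direction has independent exponential increments along a lattice line. Fan and Sepp\"al\"ainen described the joint law for several directions in terms of queues in series. This paper gives a short proof of their theorem, by way of an almost sure identity that removes one direction at a time. A deterministic inequality orders the two sides of the identity, and they coincide because their means agree. As an application we recover the marked Poisson description of the Busemann process on one edge.
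\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The corner growth model and its Busemann functions}
The corner growth model is directed last-passage percolation (LPP) on $\Z^2$. With exponential weights it is one of the basic solvable models of the Kardar--Parisi--Zhang class. Its Busemann functions are limits of differences of passage times from a point that recedes in a prescribed direction. Each direction produces a stationary version of the model, with an explicit product law along lattice lines.

The Busemann functions of different directions are built from the same weights and are therefore dependent. Their joint law along a line was found by Fan and Sepp\"al\"ainen \cite{FS}. It has since been used to study the exceptional directions of geodesics \cite{JRS} and to construct the stationary horizon \cite{Bus}.

\subsection*{Removing one direction at a time}
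The purpose of this paper is to reprove the theorem of \cite{FS}, stated below as Theorem \ref{th:main}. Label a direction by the mean $\rho>1$ of its horizontal Busemann increments. Let $B^{\rho,t}$ be the sequence of these increments on level $t$, and let $D(I,\omega)$ be the departure process of a queue with arrivals $I$ and services $\omega$. We show that
\begin{equation}\label{eq:intro}
B^{\rho,t}=D\bigl(B^{\rho,t}[X],\,B^{\lambda,t}\bigr)\qquad\text{almost surely, for $\rho>\lambda$.}
\end{equation}
Here $X$ is the field of dual weights of direction $\lambda$, and $B^{\rho,t}[X]$ is computed from $X$ in place of the original weights. Up to level $t$, the field $X$ is again i.i.d.\ exponential and is independent of $B^{\lambda,t}$. Hence \eqref{eq:intro} is exactly the recursion that defines the measures of \cite{FS}, and the theorem follows by induction.

To prove \eqref{eq:intro}, place a row of $\lambda$-increments under a finite rectangle of weights. By path crossing, this can only enlarge the passage time increments along the top. The new row can be moved to the top without changing passage times, and it leaves the dual weights behind it. This gives $\le$ in \eqref{eq:intro}. Both sides have mean $\rho$, so they are equal. In particular, we never need to know where a maximizing path leaves or enters the extra row.

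The only result on the model that we import is Theorem \ref{th:one}, the existence and law of the Busemann function in one direction. It is also the starting point of \cite{FS}.

\subsection*{Past work}
We compare the argument with earlier ones and record the origin of its ingredients.

\smallskip
{\it Proofs through invariant measures.}
Following ideas of Ferrari and Martin \cite{FM}, the proof in \cite{FS} intertwines two Markov chains to show that the proposed law is invariant under the LPP evolution. It then proves uniqueness among ergodic invariant laws by Chang's strict contraction of the $\bar\rho$ distance \cite{Cha}. Finally it checks that the Busemann process is ergodic and follows the evolution, and it includes the weights through a continuity argument in the parameters. The intertwining method has been carried over to other models, for example in \cite{BFS,McK}. Invariant laws can also be identified with Busemann laws by a one force--one solution principle, as in the half-space work \cite{DSY}.

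The present proof uses no auxiliary Markov chain, no uniqueness or attraction theorem, no ergodicity, and no continuity in the parameters. It does not reprove the uniqueness theorem of \cite{FS}, which has interest of its own.

\smallskip
{\it Proofs through rearrangement of rows.}
The closest earlier argument is that of Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS}, which also avoids invariant measures. They express the joint Busemann law on all edges of a box by a finite inhomogeneous LPP problem. Their inputs are an invariance under permutations of row and column parameters, proved by a coupling based on the Burke property, and the Busemann functions of inhomogeneous LPP from \cite{EJS}. We aim only at the description in \cite{FS}. For that it suffices to move one row, and every Busemann limit is taken in an i.i.d.\ environment.

In Brownian LPP and the directed landscape, Dauvergne and Vir\'ag \cite{DV} use Pitman transforms to realize the independent inputs of the queueing description as differences of multi-path Busemann functions. Identity \eqref{eq:intro} is an almost sure statement in the same spirit. Earlier, Martin and Prabhakar \cite{MP} obtained multiclass queueing fixed points by an induction on the number of classes, based on the interchangeability of exponential servers \cite{Web,TW}.

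\smallskip
{\it The ingredients.}
The two-row identity of Lemma \ref{lm:swap} is \cite[Lemma 4.3]{FS}. It is a form of the isometry of the RSK correspondence \cite{NY,BBO,DOV}, and we prove it by evaluating both sides. Lemma \ref{lm:burke} and its corner-flipping proof come from \cite{BCS}. Path crossing is a standard device, as is the observation that ordered random variables with the same finite mean are equal; see \cite{Sep} for such comparison arguments. What we add is the one-sided bound of Lemma \ref{lm:ineq} and its use to obtain \eqref{eq:intro}.

\subsection*{Organization of the paper}
Section \ref{s:prel} introduces Busemann functions and the queueing map, and Section \ref{s:res} states the results. Section \ref{s:rows} contains the deterministic part of the argument. Section \ref{s:dual} gives the law of the dual weights. The theorems are proved in Section \ref{s:pf}. Appendix \ref{a:queue} computes the mean of a departure process.

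\subsection*{Notation and conventions}
The unit vectors are $\evec_1=(1,0)$ and $\evec_2=(0,1)$, and $\le$ on $\Z^2$ is the coordinatewise order. Up-right paths take steps $\evec_1,\evec_2$, and down-right paths take steps $\evec_1,-\evec_2$. We write $a^\pm=(\pm a)\vee0$ and $\Hp_t=\{(k,r)\in\Z^2:r\le t\}$. Row $r$ of a field $W=(W_x)$ is the sequence $W^r$ with entries $W^r_k=W_{(k,r)}$. The exponential law of rate $\alpha$ is $\Exp(\alpha)$. The law of a $\Z$-indexed sequence of independent exponentials of \emph{mean} $\rho$ is $\nu^\rho$.

\section{Preliminaries}\label{s:prel}

\subsection{Busemann functions in one direction}
For a real field $W$ and $u\le v$, let $G_{u,v}[W]$ be the maximum of $\sum_{x\in\pi}W_x$ over up-right paths $\pi$ from $u$ to $v$, endpoints included. Let $Y=(Y_x)_{x\in\Z^2}$ be i.i.d.\ $\Exp(1)$. Directions are parametrized as in \cite{FS}, by
\[
\uvec(\rho)=-\frac{\bigl(1,(\rho-1)^2\bigr)}{1+(\rho-1)^2},\qquad 1<\rho<\infty .
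\]
The following is contained in \cite[Theorem 4.2]{Sep}. It is quoted in the present orientation as \cite[Theorem 2.1]{FS}.

\begin{theorem}\label{th:one}
There is a process $\{B^\rho_{x,y}:\rho>1,\ x,y\in\Z^2\}$ with these properties.

{\rm(i)} Fix $\rho$ and lattice points $v_N$ with $v_N/N\to\uvec(\rho)$. Almost surely, for all $x,y$,
\[
B^\rho_{x,y}=\lim_{N\to\infty}\bigl(G_{v_N,y}[Y]-G_{v_N,x}[Y]\bigr).
\]

{\rm(ii)} For fixed $\rho$, we have $B^\rho_{x-\evec_1,x}\sim\Exp(\rho^{-1})$ and $B^\rho_{x-\evec_2,x}\sim\Exp(1-\rho^{-1})$. The increments across the edges of any down-right path are independent.

{\rm(iii)} Almost surely, each map $\rho\mapsto B^\rho_{x-\evec_1,x}$ is nondecreasing and right-continuous.
\end{theorem}

Part (iii) is needed only for Theorem \ref{th:edge}. Fix $\lambda>1$ and put $h(x)=B^\lambda_{0,x}$. Part (i) and the recursion $G_{v,x}=Y_x+G_{v,x-\evec_1}\vee G_{v,x-\evec_2}$ give, almost surely,
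\begin{equation}\label{eq:h}
B^\lambda_{x,y}=h(y)-h(x)\qquad\text{and}\qquad h(x)=Y_x+h(x-\evec_1)\vee h(x-\evec_2).
\end{equation}

For a level $t\in\Z$, define sequences $B^{\rho,t}=(B^{\rho,t}_k)_{k\in\Z}$ by
\[
B^{\rho,t}_k=B^\rho_{(k-1,t),(k,t)}\quad\text{for $\rho>1$},\qquad\qquad B^{1,t}=Y^t .
\]
Thus $B^{\rho,t}\sim\nu^\rho$ for every $\rho\ge1$.

For each $\rho>1$ choose once and for all a sequence $v_N=v_N(\rho)$ as in (i). If $X$ is any i.i.d.\ $\Exp(1)$ field on $\Hp_t$, set
\begin{equation}\label{eq:BX}
B^{\rho,t}_k[X]=\lim_{N\to\infty}\bigl(G_{v_N,(k,t)}[X]-G_{v_N,(k-1,t)}[X]\bigr).
\end{equation}
These passage times involve only weights in $\Hp_t$, where $X$ and $Y$ have the same law. So the limits exist almost surely, and for any $\rho_1,\dots,\rho_n>1$,
\begin{equation}\label{eq:copy}
\bigl(B^{\rho_1,t}[X],\dots,B^{\rho_n,t}[X]\bigr)\overset{d}{=}\bigl(B^{\rho_1,t},\dots,B^{\rho_n,t}\bigr).
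\end{equation}

\subsection{The queueing map}
Let $I,\omega\in\R_{\ge0}^\Z$ be the interarrival and service times of a queue. Choose arrival times $g_k$ with $g_k-g_{k-1}=I_k$. The departure times are
\begin{equation}\label{eq:dep}
\tilde g_k=\sup_{j\le k}\Bigl\{g_j+\sum_{i=j}^k\omega_i\Bigr\}.
\end{equation}
When they are finite, the departure process is $D(I,\omega)_k=\tilde g_k-\tilde g_{k-1}$. Since $\tilde g_k=\omega_k+g_k\vee\tilde g_{k-1}$, this difference equals $\omega_k+(g_k-\tilde g_{k-1})^+$. In other words,
\begin{equation}\label{eq:D}
D(I,\omega)_k=\omega_k+\inf_{j<k}\Bigl(\,\sum_{i=j}^{k-1}(I_{i+1}-\omega_i)\Bigr)^+ .
\end{equation}
Formula \eqref{eq:D} makes sense for all $I,\omega\in\R_{\ge0}^\Z$, and we use it to define $D$ everywhere.

\section{The joint law of the Busemann functions}\label{s:res}

This section states the results. Their proofs are in Section \ref{s:pf}.

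\subsection{Queues in series}
Let $1\le\rho_0<\rho_1<\dots<\rho_n$, and let $I^0,\dots,I^n$ be independent with $I^i\sim\nu^{\rho_i}$. Let $\eta^i$ be the result of passing $I^i$ through the servers $I^{i-1},\dots,I^0$ in this order:
\[
\eta^0=I^0,\qquad \eta^1=D(I^1,I^0),\qquad \eta^2=D\bigl(D(I^2,I^1),I^0\bigr),\qquad\dots
\]
As in \cite{FS}, the law of $(\eta^0,\dots,\eta^n)$ is denoted by $\mu^{(\rho_0,\dots,\rho_n)}$. The last server is always $I^0$, and the sequences that arrive at it are built from $I^1,\dots,I^n$ by the same rule. The definition is therefore equivalent to $\mu^{(\rho_0)}=\nu^{\rho_0}$ together with the recursion
\begin{equation}\label{eq:mu}
\begin{gathered}
\bigl(\omega,D(\zeta^1,\omega),\dots,D(\zeta^n,\omega)\bigr)\sim\mu^{(\rho_0,\dots,\rho_n)}\\
\text{when $\omega\sim\nu^{\rho_0}$ and $(\zeta^1,\dots,\zeta^n)\sim\mu^{(\rho_1,\dots,\rho_n)}$ are independent.}
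\end{gathered}
\end{equation}

\subsection{The law on a level of the lattice}

\begin{theorem}[{\cite[Theorem 3.2]{FS}}]\label{th:main}
For every $t\in\Z$ and $1<\rho_1<\dots<\rho_n$,
\[
\bigl(Y^t,B^{\rho_1,t},\dots,B^{\rho_n,t}\bigr)\sim\mu^{(1,\rho_1,\dots,\rho_n)} .
\]
\end{theorem}

We deduce this from the next theorem, which realizes the recursion \eqref{eq:mu} on the probability space of the weights.

\begin{theorem}\label{th:id}
Fix $t\in\Z$ and $\lambda\ge1$. There is an i.i.d.\ $\Exp(1)$ field $X$ on $\Hp_t$, independent of $B^{\lambda,t}$, such that for each $\rho>\lambda$,
\[
B^{\rho,t}=D\bigl(B^{\rho,t}[X],\,B^{\lambda,t}\bigr)\qquad\text{almost surely.}
\]
\end{theorem}

\subsection{The law on one edge}
Theorem \ref{th:id} also yields the law on one edge directly, without the triangular arrays used in \cite{FS}. Another derivation appears in \cite{BEMSS}. Let $\mathcal N$ consist of the point $1$ and the points of a Poisson process on $(1,\infty)$ of intensity $ds/s$. Given $\mathcal N$, let $(Z_s)_{s\in\mathcal N}$ be independent with $Z_s\sim\Exp(s^{-1})$.

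\begin{theorem}[{\cite[Theorem 3.4]{FS}}]\label{th:edge}
For fixed $k,t\in\Z$, the process $(B^{\rho,t}_k)_{\rho\ge1}$ is cadlag and has the law of $\bigl(\sum_{s\in\mathcal N,\,s\le\rho}Z_s\bigr)_{\rho\ge1}$.
\end{theorem}

\section{Exchange of rows}\label{s:rows}

Nothing in this section is random. For real sequences $a^1,\dots,a^n$ and integers $m\le k$, let $L_{m,k}(a^1,\dots,a^n)$ be the last-passage value from $(m,1)$ to $(k,n)$ when row $r$ carries the weights $a^r$. Cutting a path at its step from row $r$ to row $r+1$ gives
\begin{equation}\label{eq:cut}
L_{m,k}(a^1,\dots,a^n)=\max_{m\le j\le k}\bigl\{L_{m,j}(a^1,\dots,a^r)+L_{j,k}(a^{r+1},\dots,a^n)\bigr\}.
\end{equation}
Write $(a,b)\simeq(c,d)$ if $L_{m,k}(a,b)=L_{m,k}(c,d)$ for all $m\le k$. In that case, by \eqref{eq:cut}, adjacent rows $a,b$ in any list can be replaced by $c,d$ without changing any $L_{m,k}$.

\begin{lemma}\label{lm:swap}
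Given any function $h:\Z^2\to\R$, define three fields by
\begin{equation}\label{eq:AYX}
\begin{aligned}
A_x&=h(x)-h(x-\evec_1),\\
Y_x&=h(x)-h(x-\evec_1)\vee h(x-\evec_2),\\
X_x&=h(x-\evec_1)\wedge h(x-\evec_2)-h(x-\evec_1-\evec_2).
\end{aligned}
\end{equation}
Then
\begin{equation}\label{eq:swap}
(A^{r-1},Y^r)\simeq(X^r,A^r)\qquad\text{for all $r\in\Z$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $r$ and $m\le k$. Put $\Delta_i=h(i,r-1)-h(i-1,r)$ and $C=h(k,r)-h(m-1,r-1)$. Then
\[
Y^r_i=A^r_i-\Delta_i^+,\qquad X^r_i=A^{r-1}_i-\Delta_i^+,\qquad
\sum_{i=m}^jA^{r-1}_i+\sum_{i=j}^kA^r_i=C+\Delta_j\quad(m\le j\le k).
\]
Consequently
\begin{align*}
L_{m,k}(A^{r-1},Y^r)&=C+\max_{m\le j\le k}\Bigl\{\Delta_j-\sum_{i=j}^k\Delta_i^+\Bigr\},\\
L_{m,k}(X^r,A^r)&=C+\max_{m\le j\le k}\Bigl\{\Delta_j-\sum_{i=m}^j\Delta_i^+\Bigr\}.
\end{align*}
Every expression in braces is at most $0$. If one of $\Delta_m,\dots,\Delta_k$ is positive, both maxima equal $0$: take the last $j$ with $\Delta_j>0$ in the upper line, and the first such $j$ in the lower line. Otherwise both maxima equal $\max_j\Delta_j$.
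\end{proof}

The next lemma is the finite form of the inequality $\le$ in Theorem \ref{th:id}.

\begin{lemma}\label{lm:ineq}
Let $A,X,Y$ be any real fields that satisfy \eqref{eq:swap}. Let $v=(m,s)$, $s\le t$ and $m\le j<k$. Then
\begin{equation}\label{eq:ineq}
G_{v,(k,t)}[Y]-G_{v,(k-1,t)}[Y]\;\le\;A^t_k+\Bigl(G_{v,(k,t)}[X]-G_{v,(j,t)}[X]-\sum_{i=j}^{k-1}A^t_i\Bigr)^+ .
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{eq:swap} for $r=s,\dots,t$ in turn gives two expressions for one quantity:
\[
F_i:=L_{m,i}(A^{s-1},Y^s,\dots,Y^t)=L_{m,i}(X^s,\dots,X^t,A^t),\qquad i\ge m .
\]
We show that $F_k-F_{k-1}$ lies between the two sides of \eqref{eq:ineq}.

Write $G=G[Y]$. In the first expression, let a maximizing path for $F_{k-1}$ leave the bottom row in column $\ell$, so that $m\le\ell\le k-1$. A path for $F_k$ may leave in the same column. This gives the first inequality in
\[
F_k-F_{k-1}\;\ge\;G_{(\ell,s),(k,t)}-G_{(\ell,s),(k-1,t)}\;\ge\;G_{v,(k,t)}-G_{v,(k-1,t)} .
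\]
For the second inequality, take maximizing paths from $v$ to $(k,t)$ and from $(\ell,s)$ to $(k-1,t)$. They must share a vertex. Exchanging their portions after that vertex produces paths from $v$ to $(k-1,t)$ and from $(\ell,s)$ to $(k,t)$ with the same combined weight.

The second expression for $F$ gives
\[
F_k=A^t_k+G_{v,(k,t)}[X]\vee F_{k-1}\qquad\text{and}\qquad F_{k-1}\ge G_{v,(j,t)}[X]+\sum_{i=j}^{k-1}A^t_i .
\]
So $F_k-F_{k-1}=A^t_k+(G_{v,(k,t)}[X]-F_{k-1})^+$ is at most the right side of \eqref{eq:ineq}.
\end{proof}

\section{Dual weights}\label{s:dual}

Fix $\lambda>1$ and apply \eqref{eq:AYX} to $h(x)=B^\lambda_{0,x}$. By \eqref{eq:h}, the field $Y$ so obtained is the original weight field, and $A^t=B^{\lambda,t}$. The variables $X_x$ are the \emph{dual weights} of direction $\lambda$. The next lemma is the Burke property of the model.

\begin{lemma}\label{lm:burke}
For each $t\in\Z$, the variables $(X_x)_{x\in\Hp_t}$ are i.i.d.\ $\Exp(1)$ and independent of $A^t$.
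\end{lemma}

\begin{proof}
Put $\alpha=\lambda^{-1}$, and give each edge $(x-\evec_i,x)$ the increment $h(x)-h(x-\evec_i)$. Consider first the unit square with northeast corner $x$. Let $I,J,I',J'$ be the increments on its south, west, north and east sides, and let $\Delta=I-J$. By \eqref{eq:AYX}, $X_x=I\wedge J$ and
\begin{equation}\label{eq:flip}
(I,J,Y_x)=(X_x+\Delta^+,\,X_x+\Delta^-,\,Y_x),\qquad (I',J',X_x)=(Y_x+\Delta^+,\,Y_x+\Delta^-,\,X_x).
\end{equation}
Suppose that $I,J,Y_x$ are independent exponentials of rates $\alpha$, $1-\alpha$, $1$. Then $(X_x,\Delta)$ has density
\[
e^{-w}\cdot\alpha(1-\alpha)e^{-\alpha\delta^+-(1-\alpha)\delta^-},\qquad w>0,\ \delta\in\R .
\]
So $X_x$, $Y_x$ and $\Delta$ are independent, and the first two are $\Exp(1)$. The triples in \eqref{eq:flip} differ by the interchange of $X_x$ and $Y_x$. Hence the second triple, which is a function of the first, has the same law as the first.

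Now take a lattice rectangle $R=[m,k]\times[s,t]$. Form the family that consists of the weights $(Y_x)_{x\in R}$ and the increments along the path that runs from $(m-1,t)$ down to $(m-1,s-1)$ and then right to $(k,s-1)$. By Theorem \ref{th:one}(i), these increments are functions of the weights outside $R$. By Theorem \ref{th:one}(ii), the family therefore consists of independent exponentials, of rate $\alpha$ on horizontal edges, $1-\alpha$ on vertical edges, and $1$ at vertices.

Visit the points $x\in R$ row by row from the bottom, and from left to right in each row. When $x$ is reached, its triple $(I,J,Y_x)$ belongs to the family; replace it by $(I',J',X_x)$. By the first paragraph, each replacement preserves the independence and the rates. The final family contains $(X_x)_{x\in R}$ and $A^t_m,\dots,A^t_k$. Since $m\le k$ and $s\le t$ were arbitrary, the lemma follows.
\end{proof}

\section{Proofs of the theorems}\label{s:pf}

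\subsection{The identity and the joint law}

\begin{proof}[Proof of Theorem \ref{th:id}]
If $\lambda>1$, take $A$ and $X$ from Section \ref{s:dual}. Then \eqref{eq:swap} holds by Lemma \ref{lm:swap}. By Lemma \ref{lm:burke}, $X$ on $\Hp_t$ is i.i.d.\ $\Exp(1)$ and independent of $A^t=B^{\lambda,t}$. If $\lambda=1$, take $A^r=Y^r$ and $X^r=Y^{r-1}$, for which the same statements are immediate.

Fix $\rho>\lambda$ and let $I=B^{\rho,t}[X]$. Both coordinates of $v_N=v_N(\rho)$ tend to $-\infty$. So for fixed $j<k$, inequality \eqref{eq:ineq} holds with $v=v_N$ for all large $N$. Letting $N\to\infty$ and using Theorem \ref{th:one}(i) and \eqref{eq:BX}, we get
\[
B^{\rho,t}_k\le A^t_k+\Bigl(\,\sum_{i=j}^{k-1}(I_{i+1}-A^t_i)\Bigr)^+\qquad\text{almost surely.}
\]
Take the infimum over $j<k$. By \eqref{eq:D},
\[
B^{\rho,t}_k\le D(I,A^t)_k\qquad\text{almost surely.}
\]
The left side has mean $\rho$. Since $I\sim\nu^\rho$ and $A^t\sim\nu^\lambda$ are independent, the right side has mean $\rho$ by Lemma \ref{lm:mean}. Hence the two sides agree almost surely, for every $k$.
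\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We show by induction on $n\ge0$ that
\[
(B^{\rho_0,t},\dots,B^{\rho_n,t})\sim\mu^{(\rho_0,\dots,\rho_n)}\qquad\text{whenever $1\le\rho_0<\dots<\rho_n$.}
\]
The theorem is the case $\rho_0=1$. For $n=0$ the claim is $B^{\rho_0,t}\sim\nu^{\rho_0}$, which we know. For $n\ge1$, apply Theorem \ref{th:id} with $\lambda=\rho_0$. With $\omega=B^{\rho_0,t}$ and $\zeta^i=B^{\rho_i,t}[X]$, it gives
\[
(B^{\rho_0,t},\dots,B^{\rho_n,t})=\bigl(\omega,D(\zeta^1,\omega),\dots,D(\zeta^n,\omega)\bigr)\qquad\text{almost surely.}
\]
The vector $(\zeta^1,\dots,\zeta^n)$ is a function of $X$, so it is independent of $\omega\sim\nu^{\rho_0}$. Its law is $\mu^{(\rho_1,\dots,\rho_n)}$ by \eqref{eq:copy} and the induction hypothesis. Now \eqref{eq:mu} completes the induction.
\end{proof}

\begin{remark}
At each stage $\zeta^i\sim\nu^{\rho_i}$ with $\rho_i>\rho_0$. By Lemma \ref{lm:mean}, all the queues in the definition of $\mu^{(\rho_0,\dots,\rho_n)}$ therefore have finite departure times almost surely. So the extension of $D$ by \eqref{eq:D} has no effect on this measure.
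\end{remark}

\subsection{Independent increments on one edge}

\begin{proof}[Proof of Theorem \ref{th:edge}]
Write $b(\rho)=B^{\rho,t}_k$, and let $\lambda\ge1$. By Theorem \ref{th:id} and \eqref{eq:D}, each difference $b(\rho)-b(\lambda)$ with $\rho>\lambda$ is almost surely a function of $X$ and $(B^{\lambda,t}_i)_{i<k}$. Hence
\begin{equation}\label{eq:ind}
\text{$b(\lambda)$ is independent of $\bigl(b(\rho)-b(\lambda)\bigr)_{\rho>\lambda}$.}
\end{equation}
Let $1\le\kappa<\lambda$ and $\theta\ge0$. Let $\Phi$ be a bounded measurable function of finitely many of the differences in \eqref{eq:ind}. Using \eqref{eq:ind} first at $\kappa$ and then at $\lambda$,
\[
\E\bigl[e^{-\theta b(\kappa)}\bigr]\,\E\bigl[e^{-\theta(b(\lambda)-b(\kappa))}\Phi\bigr]
=\E\bigl[e^{-\theta b(\lambda)}\Phi\bigr]
=\E\bigl[e^{-\theta b(\lambda)}\bigr]\,\E[\Phi].
\]
Since $b(\rho)$ is exponential with mean $\rho$, this says that
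\[
\E\bigl[e^{-\theta(b(\lambda)-b(\kappa))}\Phi\bigr]=\frac{1+\kappa\theta}{1+\lambda\theta}\,\E[\Phi].
\]
Let $1=\rho_0<\dots<\rho_n$ and $\theta_0,\dots,\theta_n\ge0$. Apply \eqref{eq:ind} at $1$, and then the last formula with $(\kappa,\lambda)=(\rho_{i-1},\rho_i)$ for $i=1,\dots,n$. The result is
\[
\E\exp\Bigl\{-\theta_0b(1)-\sum_{i=1}^n\theta_i\bigl(b(\rho_i)-b(\rho_{i-1})\bigr)\Bigr\}
=\frac1{1+\theta_0}\prod_{i=1}^n\frac{1+\rho_{i-1}\theta_i}{1+\rho_i\theta_i}.
\]
The marked Poisson sum has the same joint transform. Indeed, its $\Exp(1)$ initial value and its increments over disjoint intervals are independent, and its increment over $(\kappa,\lambda]$ has Laplace transform
\[
\exp\Bigl\{-\int_\kappa^\lambda\Bigl(1-\frac1{1+s\theta}\Bigr)\frac{ds}s\Bigr\}=\frac{1+\kappa\theta}{1+\lambda\theta}.
\]
So the finite-dimensional distributions agree. By Theorem \ref{th:one}(iii), $b$ is nondecreasing and cadlag on $(1,\infty)$. It is almost surely right-continuous at $1$ as well, because $b(\rho)-b(1)$ is nonnegative with mean $\rho-1$.
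\end{proof}

\appendix

\section{The mean of a departure process}\label{a:queue}

A stable queue preserves the mean spacing of its customers. We include a proof of this classical fact in the case used above.

\begin{lemma}\label{lm:mean}
Let $0<\lambda<\rho$, and let $I\sim\nu^\rho$ and $\omega\sim\nu^\lambda$ be independent. Then the departure times \eqref{eq:dep} are almost surely finite, and $\E[D(I,\omega)_k]=\rho$ for all $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:dep}, $\tilde g_k=g_k+\omega_k+W_k$, where
\[
W_k=\sup_{j\le k}\sum_{i=j}^{k-1}(\omega_i-I_{i+1})\ge0 .
\]
The summands are i.i.d., so the law of $W_k$ does not depend on $k$. For small $\theta>0$,
\[
q:=\E\bigl[e^{\theta(\omega_0-I_1)}\bigr]=\frac1{(1-\lambda\theta)(1+\rho\theta)}<1 .
\]
Bounding the supremum by a sum gives $\E[e^{\theta W_k}]\le\sum_{n\ge0}q^n<\infty$. Thus $W_k$ is integrable. Now take expectations in $D(I,\omega)_k=I_k+(\omega_k+W_k)-(\omega_{k-1}+W_{k-1})$.
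\end{proof}

\end{document}
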